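\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal{P}\omega}
\newcommand{\bpi}{\mathbf{\Pi}}
\newcommand{\bsigma}{\mathbf{\Sigma}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\sg}{sg}

\title{\textbf{Having a well-quasi-ordered Wadge order is a
$\bpi^1_3$-complete property of quasi-Polish spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
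By a theorem of Schlicht, the Borel subsets of a Polish space are well-quasi-ordered by continuous reducibility exactly when the space is zero-dimensional. Duparc and Vuilleumier asked for a characterization of this property among quasi-Polish spaces. We prove that the property is $\bpi^1_3$-complete, so that no criterion for it is logically simpler than its definition. We also construct a computable quasi-Polish space which has the property if and only if every real is constructible. Among countable domains of height two, the property is $\bpi^1_2$-complete. The proofs rest on a family of spaces whose Borel subsets are governed, up to a well-quasi-ordered remainder, by homomorphisms of prescribed labeled graphs.\\
\emph{Keywords}: quasi-Polish space, Wadge reducibility, well-quasi-order, projective complexity, independence.\\
\emph{Mathematics Subject Classification}: 03E15, 03E35, 06A07, 54H05.
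\end{abstract}

\section{Introduction}

Given subsets $A,B$ of a topological space $X$, one writes $A\leq_w B$ when $A$ is the preimage of $B$ under a continuous map from $X$ to $X$. This relation, the \emph{Wadge order} \cite{Wad}, compares sets by their topological complexity. It provides a usable scale for the Borel subsets of $X$ when it is a \emph{well-quasi-order} on them, that is, when they contain neither an infinite antichain nor an infinite strictly decreasing sequence. Borrowing a word from \cite{MSS}, we then call the space $X$ \emph{good}.

The good Polish spaces are known. The zero-dimensional ones are good by the work of Wadge, Martin and Monk, and their Wadge orders are classified in \cite{CMS}. Schlicht proved that there are no others \cite{Sch}.

The \emph{quasi-Polish spaces} of de Brecht \cite{dB} form the common setting for descriptive set theory on Polish spaces and on $\w$-continuous domains. Up to homeomorphism, they are the $\bpi^0_2$ subspaces of the Scott domain $\Pw$. A good quasi-Polish space need not be zero-dimensional, as finite spaces show. In the other direction, Selivanov found antichains of size four in the Wadge order of $\Pw$ \cite{Sel}, and Duparc and Vuilleumier proved that $\Pw$ is not good \cite{DV}. Their work was a first step towards extending Schlicht's theorem, a problem which they record as Question~3 of \cite{DV}: do the good quasi-Polish spaces admit a natural characterization?

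We give a negative answer, in the following precise sense. With the usual coding of spaces by reals, the definition of goodness is a $\bpi^1_3$ statement, and it cannot be simplified.

\medskip\noindent\textbf{Theorem \ref{complete}.}
\emph{The set of codes of good quasi-Polish spaces is $\bpi^1_3$-complete.}
\medskip

In particular, goodness cannot be described by a countable list, or even a $\bsigma^1_2$ family, of forbidden subspaces or retracts (Corollary \ref{nobasis}). Schlicht's criterion asserts the existence of a countable clopen basis. This is a $\Sigma^1_2$ property of the code, so it is absolute by Shoenfield's theorem. No absolute criterion exists for quasi-Polish spaces:

\medskip\noindent\textbf{Theorem \ref{independent}.}
\emph{There is a computable quasi-Polish space which is good if and only if every real is constructible. Its goodness is therefore independent of $\mathsf{ZFC}$.}
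\medskip

The spaces used in both theorems are close to the good Polish ones. Each is the union of an open zero-dimensional Polish subspace and a countable closed discrete subspace. When one of them is not good, infinite antichains and infinite decreasing sequences occur already among the differences of two open sets. We also determine the complexity of the problem for the simplest infinite domains.

\medskip\noindent\textbf{Theorem \ref{countable}.}
\emph{Among the partial orders on $\w$ without three-element chains, those which are good for the Scott topology form a $\bpi^1_2$-complete set.}
\medskip

As in \cite{Sel,DV}, we study Wadge reductions as homomorphisms of 2-colored posets. To show that a space is not good, it is enough to embed a suitable order into its Wadge order. Here we must also prove that certain spaces \emph{are} good, so every Borel subset has to be accounted for. To each family of labeled graphs of a certain kind, called a \emph{scheme}, we associate a space which is good exactly when the family is well-quasi-ordered by homomorphisms (Theorem \ref{transfer}). The space is designed so that a 2-coloring of it either is forced to encode a member of the family, or falls into one of finitely many well-quasi-ordered classes.

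The argument which forces the colors adapts an idea from graph recoloring: a coloring has a local height function, and it is frozen along the cycles on which the height varies as fast as possible \cite{CHJ,Wro}. The use of projective complexity to rule out a basis theorem follows Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}. For the projective complexity of another topological property, connectedness, see \cite{DS}.

Section 2 contains the notations and the results that we quote. The spaces are defined in Section 3. In Section 4 we embed the order of a scheme into the Wadge order of its space, and in Section 5 we treat the remaining Borel sets. Theorems \ref{complete} and \ref{independent} are proved in Section 6, and Theorem \ref{countable} in Section 7. Section 8 lists open questions.

\section{Preliminaries}

\subsection{General notations}

We work in $\mathsf{ZFC}$ and refer to \cite{Kec} for descriptive set theory. A tree on a product of sets is a set of tuples of finite sequences of equal length which is closed under restriction, and $[T]$ is the set of infinite branches of $T$. The set of all $z\in 2^\w$ which take the value $1$ infinitely often is denoted by $\I$. A set is \emph{$\bpi^1_n$-complete} if it is $\bpi^1_n$ and every $\bpi^1_n$ subset of $2^\w$ is a continuous preimage of it.

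\subsection{Order-theoretic notations}

A quasi-order is a well-quasi-order if and only if every sequence $(q_i)_{i\in\w}$ in it satisfies $q_i\leq q_j$ for some $i<j$. Hence a finite union of well-quasi-ordered subsets is well-quasi-ordered. An \emph{order-embedding} between quasi-orders is a map which preserves and reflects the order. A quasi-order into which $(\mathcal P(\w),\subseteq)$ embeds has both infinite antichains and infinite strictly decreasing sequences.

\subsection{Topological notations}

We identify a subset of a space $X$ with its characteristic function $c:X\to 2$, which we call a \emph{coloring}. A \emph{reduction} of $c$ to $c'$ is a continuous map $f:X\to X$ with $c=c'\circ f$.

The Scott domain $\Pw$ is the power set of $\w$, with basic open sets $\mathcal O_F=\{x\mid F\subseteq x\}$ for $F$ finite. It has the same Borel sets as $2^\w$. A \emph{code} is a subset $\kappa$ of the countable set $\w\times 2\times\mathcal P_{<\w}(\w)$, so that the codes form a copy of the Cantor space. We put
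\[
O^\kappa_{n,i}=\bigcup_{(n,i,F)\in\kappa}\mathcal O_F,\qquad
X_\kappa=\{x\in\Pw\mid \forall n\ (x\in O^\kappa_{n,0}\to x\in O^\kappa_{n,1})\}.
\]
The $X_\kappa$ are the $\bpi^0_2$ subsets of $\Pw$. Up to homeomorphism they are exactly the quasi-Polish spaces (Theorem 24 in \cite{dB}). A \emph{computable} quasi-Polish space is one given by a computable code.

For $\zeta\subseteq\mathcal P_{<\w}(\w)\times\w$, the map
$\Phi_\zeta(x)=\{n\mid \exists F\subseteq x\ (F,n)\in\zeta\}$
is continuous on $\Pw$. Every continuous map $f$ from a subspace of $\Pw$ to $\Pw$ is a restriction of some $\Phi_\zeta$, because each set $\{x\mid n\in f(x)\}$ is relatively open.

\subsection{The van Engelen--Miller--Steel theorem}

We need one result from Wadge theory.

\begin{theorem}[\cite{EMS}]\label{ems}
Let $Y$ be a non-empty zero-dimensional Polish space, $K$ a finite set, and $(\lambda_i)_{i\in\w}$ a sequence of Borel maps from $Y$ to $K$. Then there are $i<j$ and a continuous $\theta:Y\to Y$ such that $\lambda_i=\lambda_j\circ\theta$.
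\end{theorem}

For $Y=\w^\w$, this is Theorem 3.2 in \cite{EMS}, applied to $K$ ordered by equality (see also \cite{KM}). In general, $Y$ is homeomorphic to a closed subset of $\w^\w$, so there is a retraction $\varrho:\w^\w\to Y$. If $\lambda_i\varrho=\lambda_j\varrho\vartheta$ with $\vartheta$ continuous, then $\theta=\varrho\vartheta\res Y$ is as required.

\section{The spaces $X(\Sch)$}

We first describe the combinatorial data from which our spaces are built.

\begin{definition}\label{scheme}
A \emph{scheme} $\Sch$ consists of:
\begin{enumerate}
\item a countable graph $(V,E)$ with at least one edge, and a partition of $V$ into non-empty independent sets $V_1,\dots,V_n$;
\item three pairwise disjoint subsets $B_0,B_1,B_*$ of $V$;
\item a non-empty zero-dimensional Polish space $Y$, a set $N$ of isolated points of $Y$, and a map $\tau:N\to V$.
\end{enumerate}
For $\beta,\beta':B_*\to2$, we write $\beta\preccurlyeq\beta'$ if there are a graph homomorphism $\varphi:V\to V$ and a continuous map $\theta:Y\to Y$ such that:
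\begin{enumerate}
\item[(a)] $\varphi$ maps each of the sets $V_1,\dots,V_n,B_0,B_1$ into itself;
\item[(b)] if $\beta(v)=i$, then $\varphi(v)\in B_i$, or $\varphi(v)\in B_*$ and $\beta'(\varphi(v))=i$;
\item[(c)] $\theta[N]\subseteq N$, and $\tau\circ\theta=\varphi\circ\tau$ on $N$.
\end{enumerate}
\end{definition}

Thus the vertices in $B_0\cup B_1$ carry a fixed digit, and those in $B_*$ carry a digit chosen by $\beta$. Until the end of Section 5, we fix a scheme $\Sch$. Note that $n\geq2$.

\subsection{The skeleton}

Let $\Gamma$ be the finite tree obtained by joining $n+1$ paths at a common endpoint $a$. These paths are the \emph{legs} $0,\dots,n$, and leg $j$ has $j+3$ edges. Let $P$ be the set of vertices of $\Gamma$, let $M$ be its set of edges, and let $\chi:P\times M\to 2$ be its incidence matrix. We call the elements of $P$ \emph{rows}, the elements of $M$ \emph{columns}, and $P\cup M$ the \emph{skeleton}. We single out:
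\begin{itemize}
\item for $j\leq n$, the edge $\pi_j$ of leg $j$ which contains $a$;
\item the last edge $b=\{r,g\}$ of leg $0$, where $g$ is the leaf;
\item the last edge $g'$ of leg $1$.
\end{itemize}

\begin{lemma}\label{matrix}
The matrix $\chi$ has the following properties.
\begin{enumerate}
\item Any three rows vanish together in some column, and any three columns vanish together in some row.
\item Any two entries of value $i$ are joined by a sequence of entries of value $i$ in which consecutive terms share a row or a column.
\item Every entry lies in a $2\times2$ submatrix which is a permutation matrix.
\item No two rows are equal as vectors, no two columns are equal as vectors, and the only automorphism of $\Gamma$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Three vertices meet at most $n+5$ of the at least $3n+6$ edges, and three edges cover at most $6$ of the at least $13$ vertices. This gives 1. Item 2 holds for $i=1$ because $\Gamma$ is connected, and for $i=0$ because any two rows vanish together in some column.

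For 3, consider the entry $(p,m)$. If $p\in m$, take an edge $m'\not\ni p$ and $p'\in m'\setminus m$. If $p\notin m$, take an edge $m'\ni p$ and $p'\in m\setminus m'$. In both cases $\{p,p'\}\times\{m,m'\}$ is as required. Item 4 holds since $\Gamma$ has at least three legs, of pairwise distinct lengths.
\end{proof}

A \emph{rectangle} is a set $P'\cup M'$, where $P'\subseteq P$ and $M'\subseteq M$ are non-empty and $\chi$ is constant on $P'\times M'$. This constant is the \emph{value} of the rectangle. The finite set of all rectangles is denoted by $\R$, and $R_*=\{a,\pi_1\}$ is a distinguished rectangle of value $1$.

\subsection{Definition of the space}

\begin{definition}\label{space}
The space $X=X(\Sch)$ is the disjoint union of a set $X^-$ of \emph{lower} points and a set $X^+$ of \emph{upper} points. We let
\[X^-=P\sqcup M\sqcup V\sqcup\{l_s\mid s\in N\}.\]
The upper points are listed in the first column of Table \ref{points}. We write $x<u$ when $x$ appears in the second column of the line of $u$, and there are no other strict relations. The set $X^+$ is the topological sum of $Y$ and of the discrete set of the other upper points. A subset of $X$ is open if it is upward closed and its trace on $X^+$ is open.

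For $\beta:B_*\to2$, the coloring $c_\beta$ gives color $1$ to the columns and color $0$ to all other lower points. On upper points it is given by the third column of the table.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
upper point $u$ & lower points below $u$ & $c_\beta(u)$\\ \hline
$R\in\R\setminus\{R_*\}$ & the elements of $R$ & value of $R$\\
$R_*$ & $a,\pi_1$, and all the $l_s$ & $1$\\
$y\in Y$ & $a,g,g'$, all of $V$, and $l_y$ if $y\in N$ & $0$\\
$\sigma$ & $a$ and all of $V$ & $1$\\
$e_v$, for $v\in V_j$ & $g,g',\pi_j,v$ & $0$\\
$e_{vv'}$, for $\{v,v'\}\in E$ & $g,g',\pi_0,v,v'$ & $0$\\
$t_s$, for $s\in N$ & $g,g',\pi_0,\tau(s),l_s$ & $0$\\
$d_v$, for $v\in B_0$ & $g,r,g',v$ & $0$\\
$d_v$, for $v\in B_1$ & $g,r,b,v$ & $1$\\
$d_v$, for $v\in B_*$ & $g,r,v$ & $\beta(v)$
\end{tabular}
\caption{The upper points of $X(\Sch)$.}\label{points}
\end{table}

For each lower point $x$, the set of points above $x$ is open in $X^+$. So ${\uparrow}x=\{x\}\cup\{u\mid x<u\}$ is the least neighborhood of $x$, and $\leq$ is the specialization order of $X$. In particular, continuous maps preserve $\leq$.

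We call $f:X\to X$ \emph{layered} if it maps $X^-$ into $X^-$ and $X^+$ into $X^+$, preserves $<$, and is continuous on $Y$. A layered map is continuous, since the preimage of an open set is upward closed and has an open trace on $X^+$.

For an upper point $u$, let $\sk(u)$ be the set of skeleton points below $u$. We put $G=\{a,g,g'\}\cup V$, and we call the points $d_v$ with $v\in B_*$ the \emph{free digits}. The following facts are read from the table and from Lemma \ref{matrix}.
\begin{enumerate}
\item[(F1)] The set $\sk(u)$ is never empty. If $u$ is $\sigma$ or a free digit, then $\sk(u)$ contains no column. Otherwise $\sk(u)$ is a rectangle of value $c_\beta(u)$.
\item[(F2)] Any two skeleton points have a common upper bound. So do any three rows, and any three columns.
\item[(F3)] Every point of $G$ is below every point of $Y$. Each of $a$ and $g$ has a common upper bound with every lower point.
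\item[(F4)] An upper point which is above some point of $X^-\setminus(P\cup M)$ is above $a$ or above $g$.
\end{enumerate}

Finally, the set $A$ of points of $c_\beta$-color $1$ has a clopen trace on $X^+$. So $A$ is the intersection of the open set $A\cup X^+$ and the closed set $A\cup X^-$. Thus $A$ is a difference of two open sets, and likewise so is its complement.

\section{An order-embedding into the Wadge order}

The following configuration is the key to the whole analysis.

\begin{definition}
A \emph{rainbow square} of a coloring consists of two lower points of different colors together with two common upper bounds of different colors.
\end{definition}

\begin{lemma}\label{norainbow}
The coloring $c_\beta$ has no rainbow square.
\end{lemma}

\begin{proof}
Let $x$ be a lower point of color $0$, and let $m$ be a column. If $x$ is a row, then every common upper bound has color $\chi(x,m)$ by (F1). If $x=v\in V$, a common upper bound of color $1$ exists only when $v\in B_1$ and $m=b$, and then $d_v$ is the only common upper bound. If $x=l_s$, a common upper bound of color $1$ exists only when $m=\pi_1$, and then $R_*$ is the only one.
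\end{proof}

We can therefore extend $\chi$. If $x$ is a lower point which is not a column, and $x$ has a common upper bound with the column $m$, we let $\chi(x,m)$ be the $c_\beta$-color of any such bound. By (F1), this does not depend on $\beta$.

\begin{lemma}\label{embedding}
For $\beta,\beta':B_*\to 2$, we have $\beta\preccurlyeq\beta'$ if and only if $c_\beta\leq_w c_{\beta'}$. In that case, there is a layered reduction of $c_\beta$ to $c_{\beta'}$.
\end{lemma}

\begin{proof}
Suppose that $(\varphi,\theta)$ witnesses $\beta\preccurlyeq\beta'$. Let $f$ be the identity on $P\cup M\cup\R\cup\{\sigma\}$, let it agree with $\varphi$ on $V$ and with $\theta$ on $Y$, and put
\[
e_v\mapsto e_{\varphi(v)},\quad e_{vv'}\mapsto e_{\varphi(v)\varphi(v')},\quad
d_v\mapsto d_{\varphi(v)},\quad l_s\mapsto l_{\theta(s)},\quad t_s\mapsto t_{\theta(s)}.
\]
By (a), (b) and (c), this is a layered reduction.

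Conversely, let $f$ be any reduction of $c_\beta$ to $c_{\beta'}$. Every lower point $x$ is below a point $u$ of the other color: take a rectangle if $x$ is in the skeleton, $\sigma$ if $x\in V$, and $R_*$ if $x=l_s$. Then $f(x)<f(u)$, so $f(x)$ is a lower point. It follows that $f[M]\subseteq M$, and that
\begin{equation}\label{preserve}
\chi(f(x),f(m))\text{ is defined and equal to }\chi(x,m)
\end{equation}
whenever $\chi(x,m)$ is defined.

\begin{claim}
The map $f$ is the identity on the skeleton.
\end{claim}

\begin{claimproof}
Two distinct columns differ in some row, so \eqref{preserve} shows that $f$ is injective on $M$. Hence $f$ permutes $M$. If $p$ is a row, then $f(p)$ has a common upper bound with every column. But the middle edge of leg $0$ has no common upper bound with any $v\in V$ or any $l_s$. So $f[P]\subseteq P$. By \eqref{preserve} again, $f$ permutes $P$ and induces an automorphism of $\Gamma$, which is the identity.
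\end{claimproof}

\begin{claim}
We have $f[V]\subseteq V$ and $f[Y]\subseteq Y$.
\end{claim}

\begin{claimproof}
The point $f(\sigma)$ has color $1$ and is above $a$. So it is either $\sigma$ or a rectangle containing some $\pi_j$. Suppose the latter. Since $E$ and $V_1,\dots,V_n$ are non-empty, some $v\in V$ satisfies $\chi(v,\pi_j)=0$. Then $\chi(f(v),\pi_j)=0$, whereas $f(\sigma)$ is a common upper bound of $f(v)$ and $\pi_j$ of color $1$. This is a contradiction, so $f(\sigma)=\sigma$ and $f[V]\subseteq V\cup\{a\}$.

For $v\in V_j$, we have $\chi(f(v),\pi_j)=0\neq\chi(a,\pi_j)$, so $f(v)\in V$. Finally, the points of $Y$ are the only points of color $0$ which are above both $a$ and a point of $V$.
\end{claimproof}

We check that $\varphi=f\res V$ and $\theta=f\res Y$ witness $\beta\preccurlyeq\beta'$. If $v\in V_j$, then $f(e_v)$ is above $\pi_j$ and $\varphi(v)$, so $\varphi(v)\in V_j$. If $\{v,v'\}\in E$, then $\varphi(v)\neq\varphi(v')$, because the sets $V_j$ are independent. As $f(e_{vv'})$ is above these two points and $\pi_0$, they form an edge. If $d_v$ is defined, then $f(d_v)$ is above $r$ and $\varphi(v)$, so $f(d_v)=d_{\varphi(v)}$. This point has the color of $d_v$ and is above all of $\sk(d_v)$. We obtain (a) and (b).

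Now let $s\in N$. The point $f(l_s)$ has color $0$ and is below $\theta(s)\in Y$. So it is $a$, $g$, a point of $V$, or some $l_{s'}$. By \eqref{preserve},
\[\chi(f(l_s),\pi_0)=0\quad\text{and}\quad\chi(f(l_s),\pi_1)=1.\]
The first equality excludes $a$, and the second excludes $g$ and the points of $V$. So $f(l_s)=l_{s'}$ for some $s'\in N$. The only point of $Y$ above $l_{s'}$ is $s'$, so $\theta(s)=s'$. The only point above $l_{s'}$ and $\pi_0$ is $t_{s'}$, so $f(t_s)=t_{s'}$. Hence $\varphi(\tau(s))=\tau(s')$, which is (c).
\end{proof}

\section{The remaining Borel sets}

We now examine an arbitrary Borel coloring of $X$.

\subsection{Colorings which are not constant on $Y$}

When both colors occur in $Y$, the graph $(V,E)$ can be collapsed, and Theorem \ref{ems} applies.

\begin{lemma}\label{nonconstant}
The Borel colorings which are not constant on $Y$ are well-quasi-ordered by $\leq_w$.
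\end{lemma}

\begin{proof}
Let $(c_i)_{i\in\w}$ be a sequence of such colorings. Passing to a subsequence, we are in one of two cases.

\emph{No $c_i$ is constant on $G$.} By Theorem \ref{ems}, there are $i<j$ and a continuous $\theta:Y\to Y$ with $c_i=c_j\circ\theta$ on $Y$. Extend $\theta$ by sending each lower point $x$ to a point of $G$ of $c_j$-color $c_i(x)$, and each $u\in X^+\setminus Y$ to a point of $Y$ of $c_j$-color $c_i(u)$. By (F3), this is a layered reduction of $c_i$ to $c_j$.

\emph{Every $c_i$ is constant on $G$.} Let $U_0$ be the set of all the points $e_v$, $e_{vv'}$ and $d_v$. Passing to a further subsequence, we may assume that the restriction of $c_i$ to the finite set $P\cup M\cup\R$ does not depend on $i$. We may assume the same of the set $\{(\sk(u),c_i(u))\mid u\in U_0\}$, which has only finitely many possible values. Define Borel maps $\lambda_i:Y\to 2\sqcup 2^3$ by
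\[
\lambda_i(y)=\begin{cases}
(c_i(y),c_i(l_y),c_i(t_y))&\text{if }y\in N,\\
c_i(y)&\text{otherwise.}
\end{cases}
\]
Theorem \ref{ems} gives $i<j$ and a continuous $\theta$ with $\lambda_i=\lambda_j\circ\theta$. In particular $\theta[N]\subseteq N$. Define $f$ as follows:
\begin{itemize}
\item $f$ is the identity on $P\cup M\cup\R$, and $f(v)=g$ for $v\in V$;
\item $f$ agrees with $\theta$ on $Y$, $f(l_s)=l_{\theta(s)}$ and $f(t_s)=t_{\theta(s)}$;
\item $f(\sigma)$ is a point of $Y$ of $c_j$-color $c_i(\sigma)$;
\item for $u\in U_0$, $f(u)$ is a point of $U_0$ of $c_j$-color $c_i(u)$ with $\sk(f(u))=\sk(u)$.
\end{itemize}
Then $c_i=c_j\circ f$. Let $x<u$. If $x$ is in the skeleton, then $f(x)<f(u)$ because $\sk(u)\subseteq\sk(f(u))$. If $x\in V$, then $f(u)$ is above $g=f(x)$. If $x=l_s$, then $u\in\{s,t_s,R_*\}$ and again $f(x)<f(u)$. So $f$ is layered.
\end{proof}

\subsection{Colorings which are constant on $Y$}

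\begin{lemma}\label{top}
The colorings which are constant on $Y$ and have a rainbow square are all Wadge equivalent.
\end{lemma}

\begin{proof}
Given two such colorings $c$ and $c'$, fix a rainbow square of $c'$. Send each point $z$ to the corner of this square which is in the layer of $z$ and has $c'$-color $c(z)$. This map is constant on $Y$, and it is a layered reduction.
\end{proof}

From now on, $c$ is constant on $Y$ and has no rainbow square. For $x<u$, put $\sg(x,u)=1$ if $c(x)=c(u)$, and $\sg(x,u)=-1$ otherwise. For lower points $x,x'$ with a common upper bound $u$, put
\[\delta(x,x')=\tfrac12\big(\sg(x,u)-\sg(x',u)\big).\]
If $c(x)=c(x')$, this number is $0$. Otherwise it is $1$ or $-1$, according to whether $c(u)=c(x)$ or not. Since there is no rainbow square, it does not depend on $u$. Moreover,
\begin{equation}\label{cocycle}
\delta(x,x'')=\delta(x,x')+\delta(x',x'')
\end{equation}
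whenever $x,x',x''$ have a common upper bound.

\begin{definition}
The coloring $c$ is \emph{flat} if there is a map $\phi:P\cup M\to\mathbb Z$ such that $\delta(x,x')=\phi(x')-\phi(x)$ for all skeleton points $x,x'$. It is \emph{normal} if the rows have color $0$, the columns have color $1$, and the color of each rectangle is its value.
\end{definition}

A \emph{flip} is one of the four operations on colorings which exchange the two colors on neither, one, or both of the layers $X^-$ and $X^+$. Flips preserve constancy on $Y$ and the absence of rainbow squares. A layered reduction between two colorings is also a reduction between their images under any flip.

\begin{lemma}\label{dichotomy}
Either $c$ is flat, or some flip of $c$ is normal.
\end{lemma}

\begin{proof}
Fix a row $p_0$ and a column $m_0$. Put $\phi(p)=\delta(p_0,p)$ for $p\in P$, and $\phi(m)=\delta(m_0,m)$ for $m\in M$. By (F2) and \eqref{cocycle}, the equality $\delta(x,x')=\phi(x')-\phi(x)$ holds for any two rows and for any two columns. Let
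\[\eta(p,m)=\delta(p,m)-\phi(m)+\phi(p).\]
If $\chi(p,m)=\chi(p',m)$, then $\{p,p',m\}$ is a rectangle, and \eqref{cocycle} gives $\eta(p,m)=\eta(p',m)$. In the same way, $\chi(p,m)=\chi(p,m')$ implies $\eta(p,m)=\eta(p,m')$. By item 2 of Lemma \ref{matrix}, $\eta$ takes a single value $\eta_i$ on the entries of value $i$. If $\eta_0=\eta_1$, then adding this number to $\phi$ on $M$ shows that $c$ is flat.

Suppose that $\eta_0\neq\eta_1$. Since $\delta(x,x')\equiv c(x)+c(x')\pmod 2$, every value of $\eta$ is congruent to $c(p_0)+c(m_0)$. So $|\eta_0-\eta_1|\geq2$. Consider a permutation submatrix, with $\chi(p,m)=\chi(p',m')=0$ and $\chi(p,m')=\chi(p',m)=1$. We have
\[\delta(p,m)+\delta(p',m')-\delta(p,m')-\delta(p',m)=2(\eta_0-\eta_1).\]
The right-hand side has absolute value at least $4$, while $|\delta|\leq1$. So each of the four summands on the left, taken with its sign, equals the sign $\varepsilon$ of $\eta_0-\eta_1$. By item 3 of Lemma \ref{matrix},
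\[\delta(p,m)=\varepsilon\,(-1)^{\chi(p,m)}\quad\text{for all }p\in P\text{ and }m\in M.\]
Hence all the rows have one color and all the columns have the other. A rectangle of value $i$ has the color of the rows exactly when $\varepsilon(-1)^i=1$. Therefore some flip of $c$ is normal.
\end{proof}

\begin{lemma}\label{flat}
The flat colorings fall into finitely many Wadge degrees.
\end{lemma}

\begin{proof}
Let $c$ be flat. We show that it is equivalent to the coloring of a short path.

\begin{claim}\label{height}
There is a map $h:X\to\{-3,\dots,3\}$ with $h(g)=0$ which is even on $X^-$, is constant on $Y$, and satisfies $|h(x)-h(u)|=1$ whenever $x<u$. Moreover, $c(z)=c(g)$ if and only if $h(z)$ is congruent to $0$ or $1$ modulo $4$.
\end{claim}

\begin{claimproof}
Using (F3), put $\phi(x)=\delta(g,x)$ for every lower point $x$. We first check that $\delta(x,x')=\phi(x')-\phi(x)$ whenever $x,x'<u$. If $x$ and $x'$ are in the skeleton, this holds by flatness. If $g<u$, it follows from \eqref{cocycle}. Otherwise $a<u$ by (F4), and by \eqref{cocycle} it suffices to show that $\delta(a,x)=\phi(x)-\phi(a)$ for all $x<u$. This holds by flatness if $x$ is in the skeleton. If it is not, then $a$, $g$ and $x$ are below a common point of $Y$, and \eqref{cocycle} applies.

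Now put $h(x)=2\phi(x)$ for $x\in X^-$. For $u\in X^+$, put $h(u)=h(x)+\sg(x,u)$, where $x<u$. By the previous paragraph, this does not depend on $x$. The map $h$ is constant on $Y$, because $c$ is constant on $Y$ and $g$ is below all of $Y$. The other assertions follow from the definitions of $\delta$ and $\sg$.
\end{claimproof}

We call $h(z)$ the \emph{height} of $z$. A \emph{path} is a sequence of points in which consecutive terms are distinct and comparable. It is \emph{straight} if $h$ is strictly monotone along it.

\begin{claim}\label{path}
There are a path $z_0,\dots,z_k$ with $k\leq 6$ and a map $\iota:X\to\{0,\dots,k\}$ such that $\iota$ is constant on $Y$, $h(z_{\iota(z)})=h(z)$ for all $z$, and $|\iota(x)-\iota(u)|=1$ whenever $x<u$.
\end{claim}

\begin{claimproof}
Let $h_-$ and $h_+$ be the least and greatest values of $h$. If some straight path goes from height $h_-$ to height $h_+$, we use it and put $\iota=h-h_-$. So assume that there is none.

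Two lower points whose heights differ by $2$ form a straight path with any common upper bound. So by (F3), if $h_+\geq2$, there is a straight path from $g$ to height $h_+$. Likewise, if $h_-\leq-2$, there is one from $g$ to height $h_-$. These two inequalities therefore do not both hold. If neither holds, then all lower points have height $0$. The comparability graph of $X$ is connected, so some lower point is below points of all the odd heights that occur, and we again find a straight path from $h_-$ to $h_+$. Thus exactly one inequality holds. The claim and the rest of its proof are insensitive to the sign of $h$, so we may assume that $h_-\leq-2$ and $h_+\leq1$. Then $h_+=1$, since $h_+=0$ would be attained at $g$.

Let $S$ be the set of lower points which are below a point of height $1$. They all have height $0$. Choose a lower point $z_0$ of height $-2$. If $h_-=-3$, choose it in $\sk(u)$ for some $u$ of height $-3$. By our assumption, $z_0$ has no common upper bound with any point of $S$. So $a,g\notin S$ by (F3), and then $S\subseteq P\cup M$ by (F4). By (F2), $z_0$ is not in the skeleton, so $h_-=-2$. Our assumption now says that no point of height $-2$ has a common upper bound with a point of $S$.

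Let $z_2=g$, let $z_4\in S$, and let $z_5>z_4$ have height $1$. Let $z_1$ be a common upper bound of $z_0$ and $g$, and let $z_3$ be one of $g$ and $z_4$. Since $g\notin S$, the heights along this path are $-2,-1,0,-1,0,1$. Put
\[
\iota(z)=\begin{cases}
0&\text{if }h(z)=-2,\\
1&\text{if }h(z)=-1\text{ and $z$ is above no point of }S,\\
2&\text{if }h(z)=0\text{ and }z\notin S,\\
3&\text{if }h(z)=-1\text{ and $z$ is above some point of }S,\\
4&\text{if }z\in S,\\
5&\text{if }h(z)=1.
\end{cases}
\]
By the previous paragraph, $x<u$ implies $|\iota(x)-\iota(u)|=1$. The map $\iota$ is constant on $Y$, because $h$ and $\sk$ are constant on $Y$ and $S\subseteq P\cup M$.
\end{claimproof}

There are finitely many possibilities for the color $c(g)$ and the sequence $(h(z_i))_{i\leq k}$. Suppose that a second flat coloring $c'$, with path $z'_0,\dots,z'_k$, yields the same data. The layer and the color of a point are determined by its height and by the color of $g$. So $z\mapsto z'_{\iota(z)}$ is a layered reduction of $c$ to $c'$.
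\end{proof}

It remains to treat the normal colorings. Here the point $\sigma$ acts as a switch.

\begin{lemma}\label{normal}
If $c$ is normal and $c(\sigma)=1$, then $c=c_\beta$ for some $\beta$. The normal colorings with $c(\sigma)=0$ all reduce to one another by layered maps.
\end{lemma}

\begin{proof}
Let $c$ be normal, and let $u$ be an upper point which is neither $\sigma$ nor a free digit. Then $u$ and the rectangle $\sk(u)$ are above a common row and a common column. As there is no rainbow square, they have the same color. By (F1), $c(u)$ is the color given in Table \ref{points}. Next, $l_s$ and $a$ are both below $s$ and $R_*$, which have different colors. Hence $c(l_s)=c(a)=0$. Thus only the colors of $\sigma$, of the free digits and of the points of $V$ are undetermined.

Fix $y\in Y$. If $c(\sigma)=1$, then each $v\in V$ shares with $a$ the upper bounds $y$ and $\sigma$, of different colors. So $c(v)=0$, and $c=c_\beta$ where $\beta(v)=c(d_v)$.

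Now let $c$ and $c'$ be normal with $c(\sigma)=c'(\sigma)=0$. Define $f$ by $f(\sigma)=y$ and
\[
f(v)=\begin{cases}g&\text{if }c(v)=0,\\ g'&\text{if }c(v)=1,\end{cases}
\qquad
f(d)=\begin{cases}\{g,r,g'\}&\text{if }c(d)=0,\\ \{g,r,b\}&\text{if }c(d)=1,\end{cases}
\]
for $v\in V$ and for each free digit $d$, and let $f$ be the identity elsewhere. Then $c=c'\circ f$. Since $\sk(u)\subseteq\sk(f(u))$ for all $u$, we only have to check the relations $v<u$ with $v\in V$. For such a relation, $f(u)$ is always above $g$. It is also above $g'$, unless $u=d_v$ and $c(d_v)=1$. In that case $c(v)=0$, for otherwise $g,v,y,d_v$ would form a rainbow square. So $f$ is layered.
\end{proof}

Putting the cases together, we obtain the main technical result.

\begin{theorem}\label{transfer}
For every scheme $\Sch$, the map $\beta\mapsto c_\beta$ is an order-embedding of $(2^{B_*},\preccurlyeq)$ into the Wadge order on the differences of two open subsets of $X(\Sch)$. The space $X(\Sch)$ is good if and only if $\preccurlyeq$ is a well-quasi-order.
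\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{embedding}, and it gives one direction of the second. Suppose that $\preccurlyeq$ is a well-quasi-order. By Lemmas \ref{nonconstant}, \ref{top}, \ref{dichotomy}, \ref{flat} and \ref{normal}, the Borel colorings are covered by one well-quasi-ordered class, finitely many Wadge degrees, and the images of $\{c_\beta\mid\beta\in2^{B_*}\}$ under the four flips. Each of these images is well-quasi-ordered, because Lemma \ref{embedding} provides layered reductions.
\end{proof}

\section{Complexity of the class of good quasi-Polish spaces}

For a tree $T$ on $2\times\w\times2$, we put
\[W_T=\{x\in2^\w\mid\forall y\in\w^\w\ \exists z\in\I\ \ (x,y,z)\in[T]\}.\]
Every $\bpi^1_2$ subset of $2^\w$ has this form. Indeed, such a set can be written as $\{x\mid\forall y\,\exists z\ (x,y,z)\in[T']\}$ for some tree $T'$ on $2\times\w\times\w$. For a finite binary sequence $s$ with $k$ ones, let $\hat s\in\w^k$ list the lengths of the runs of zeros which precede these ones. Then the tree $T$ of all $(x,y,s)$ with $(x\res k,y\res k,\hat s)\in T'$ is as required, and it is computable from $T'$.

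\subsection{The scheme of a tree}

We associate a scheme $\Sch_T$ to $T$. Let $H$ be the forest consisting of the full tree $H_0$ on $2\times\w$ and of disjoint rays $\rho_i=\{i\}\times\w$, for $i\in\w$. We call its elements \emph{hubs}, and we write $|q|$ for the level of a hub $q$. Let
\[N=\{(q,s)\mid q\in H,\ s\in2^{|q|}\}.\]
We call its elements \emph{nodes}. They form a forest under coordinatewise extension, and $T\subseteq N$. A branch of $N$ is a pair $(\xi,z)$, where $\xi$ is a branch of $H$ and $z\in2^\w$.

\emph{The graph.} The set $V$ is the disjoint union of $H$ and a copy of $N$, and $\tau$ sends each node to its copy. We use the same notation for a node and for its copy. The edges are the parent--child pairs in $H$, the parent--child pairs in $N$, and the pairs $\{q,(q,s)\}$. The partition $V_1,\dots,V_n$ records whether a vertex is a hub or a node, whether it is a root, its level modulo $3$, and, for a node $(q,s)$ which is not a root, the last bit of $s$.

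\emph{The digits.} For $i<2$, the set $B_i$ consists of the hubs $(x,y)\in H_0$ such that $x$ ends with $i$. The set $B_*$ consists of the hubs of positive level in the rays. We identify $\beta:B_*\to2$ with the sequence $(x_i)_{i\in\w}$ in $2^\w$ given by $x_i(k)=\beta(i,k+1)$.

\emph{The space.} For $\nu\in N$, let $C_\nu$ be the set of nodes and branches which extend $\nu$. The sets $C_\nu$ and $\{\nu\}$ generate a zero-dimensional Polish topology on $N\cup[N]$. We let $Y$ be its $G_\delta$ subspace
\[Y=N\cup\{(\xi,z)\in[N]\setminus[T]\mid z\in\I\}.\]

\begin{lemma}\label{order}
In $\Sch_T$, we have $(x_i)_{i\in\w}\preccurlyeq(x'_i)_{i\in\w}$ if and only if
\[\{x_i\mid i\in\w\}\cap W_T\subseteq\{x'_i\mid i\in\w\}.\]
\end{lemma}

\begin{proof}
Let $(\varphi,\theta)$ be a witness. Since $\varphi$ preserves the partition, it maps each of the forests $H$ and $N$ to itself, and roots to roots. Since it preserves edges and levels modulo $3$, it maps the children of a vertex to children of its image. The node $\varphi(q,s)$ is adjacent to $\varphi(q)$, and last bits are preserved. By induction on $|q|$, we get $\varphi(q,s)=(\varphi(q),s)$.

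Fix $i$. The ray $\rho_i$ is mapped onto a branch $\xi$ of $H$. If $\xi=\rho_j$, then $x_i=x'_j$ by (b). Otherwise, again by (b), $\xi=(x_i,y)$ for some $y\in\w^\w$. Let $z\in\I$. The nodes $((i,k),z\res k)$ converge to $(\rho_i,z)\in Y$. By (c), $\theta$ maps them to the nodes $(\xi\res k,z\res k)$, which must then converge in $Y$. So $(\xi,z)\in Y$, that is, $(x_i,y,z)\notin[T]$. As $z$ was arbitrary, $x_i\notin W_T$.

Conversely, assume the inclusion. If $x_i\in W_T$, let $\xi_i$ be a ray $\rho_j$ with $x'_j=x_i$. Otherwise let $\xi_i=(x_i,y)$, where $y$ is such that $(x_i,y,z)\notin[T]$ for all $z\in\I$. Let $\varphi$ be the identity on $H_0$, let it map $\rho_i$ onto $\xi_i$ level by level, and put $\varphi(q,s)=(\varphi(q),s)$. The induced map on $N\cup[N]$ is continuous, and it sends $Y$ into $Y$ by the choice of the $\xi_i$. Its restriction $\theta$ to $Y$ completes a witness.
\end{proof}

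\begin{lemma}\label{code}
The space $X(\Sch_T)$ is quasi-Polish, and a code for it can be computed uniformly from $T$.
\end{lemma}

\begin{proof}
Let $U$ be the set of upper points which are not branches. These points are isolated. The $T_0$ space $X(\Sch_T)$ has a basis consisting of the sets ${\uparrow}x$ for $x\in X^-$, the sets $\{u\}$ for $u\in U$, and the sets $C_\nu\cap Y$ for $\nu\in N$. We index this basis by
\[J=X^-\sqcup U\sqcup\{C_\nu\mid\nu\in N\},\]
a set which does not depend on $T$ and which we identify computably with $\w$. Let $J(z)$ be the set of indices of the basic sets containing $z$. The map $z\mapsto J(z)$ is a topological embedding into $\Pw$. We claim that its range consists of the sets $F\subseteq J$ such that:
\begin{enumerate}
\item $F\neq\emptyset$, and if $F$ contains two elements of $X^-$, then it meets $J\setminus X^-$;
\item if $F$ contains some $u\in U$, then $F=J(u)$;
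\item if $C_\nu\in F$, then $G\subseteq F$, $C_\mu\in F$ for every predecessor $\mu$ of $\nu$, and $C_\mu\notin F$ for every $\mu$ incomparable with $\nu$;
\item if $C_\nu\in F$ and $F$ meets $X^-\setminus G$, then $F$ meets $U$;
\item if $C_\nu\in F$, then $F$ meets $U$, or it contains $C_\mu$ for some proper extension $\mu\notin T$ of $\nu$ whose last bit is $1$.
\end{enumerate}
Each $J(z)$ satisfies these conditions. Conversely, suppose that $F$ satisfies them. If $F\subseteq X^-$, then $F=\{x\}=J(x)$ for a lower point $x$. If $F$ meets $U$, we apply 2. Otherwise, by 3 and 5, the nodes $\nu$ with $C_\nu\in F$ form a branch which belongs to $Y$. By 3 and 4, $F\cap X^-=G$, so $F$ is the image of this branch.

Each condition is a countable conjunction of implications between open subsets of $\Pw$, and these are given computably in $T$.
\end{proof}

\begin{theorem}\label{realization}
If $W_T$ is finite, then $X(\Sch_T)$ is good. If $W_T$ is infinite, then $(\mathcal P(\w),\subseteq)$ embeds into the Wadge order on the differences of two open subsets of $X(\Sch_T)$.
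\end{theorem}

\begin{proof}
If $W_T$ is finite, then $\preccurlyeq$ has finitely many equivalence classes by Lemma \ref{order}. Otherwise, choose distinct points $x^*,x^0,x^1,\ldots$ of $W_T$. Send each $K\subseteq\w$ to an enumeration of $\{x^*\}\cup\{x^k\mid k\in K\}$, with repetitions allowed. By Lemma \ref{order}, this is an order-embedding into $\preccurlyeq$. In both cases, we conclude by Theorem \ref{transfer}.
\end{proof}

\subsection{Completeness and independence}

\begin{theorem}\label{complete}
The set $\{\kappa\mid X_\kappa\text{ is good}\}$ is $\bpi^1_3$-complete.
\end{theorem}

\begin{proof}
The Borel subsets of $X_\kappa$ are the traces of the Borel subsets of $2^\w$. We use the standard coding $\gamma\mapsto A_\gamma$ of the latter (Section 35.B in \cite{Kec}). The set of Borel codes is $\bpi^1_1$, and on this set the relation $x\in A_\gamma$ has both a $\bsigma^1_1$ and a $\bpi^1_1$ definition. The space $X_\kappa$ is good if and only if, for every sequence $(\gamma_i)_{i\in\w}$ of Borel codes,
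\[
\exists i<j\ \exists\zeta\ \forall x\in X_\kappa\ \Big(\Phi_\zeta(x)\in X_\kappa\ \wedge\ \big(x\in A_{\gamma_i}\leftrightarrow\Phi_\zeta(x)\in A_{\gamma_j}\big)\Big).
\]
The displayed formula is $\bsigma^1_2$, so goodness is $\bpi^1_3$.

Let $Q\subseteq2^\w$ be $\bpi^1_3$. There is a $\bpi^1_2$ set $W\subseteq2^\w\times2^\w$ such that $\alpha\in Q$ if and only if the section $W_\alpha$ is empty. We replace $W$ by the set of pairs $(\alpha,x)$ with $(x(2k))_{k\in\w}\in W_\alpha$, so that every section is empty or infinite. Taking sections in a tree representation of $W$, we obtain a continuous map $\alpha\mapsto T_\alpha$ with $W_{T_\alpha}=W_\alpha$. By Lemma \ref{code}, a code for $X(\Sch_{T_\alpha})$ depends continuously on $\alpha$. By Theorem \ref{realization}, this space is good if and only if $\alpha\in Q$.
\end{proof}

By Theorem \ref{realization}, the same reduction shows that well-foundedness of the Wadge order on the Borel sets is $\bpi^1_3$-hard, and that so is the absence of infinite antichains.

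\begin{corollary}\label{nobasis}
There is no $\bsigma^1_2$ set $\mathcal F$ of codes such that a quasi-Polish space is good exactly when it has no subspace homeomorphic to any $X_\kappa$ with $\kappa\in\mathcal F$. The same holds with retracts in place of subspaces.
\end{corollary}

\begin{proof}
The space $X_\kappa$ embeds into $X_{\kappa'}$ if and only if there are $\zeta,\zeta'$ such that $\Phi_\zeta[X_\kappa]\subseteq X_{\kappa'}$ and $\Phi_{\zeta'}\circ\Phi_\zeta$ is the identity on $X_\kappa$. For retracts, we also require $\Phi_{\zeta'}[X_{\kappa'}]\subseteq X_\kappa$. Both relations are $\bsigma^1_2$. So the existence of $\mathcal F$ would make goodness $\bpi^1_2$, contrary to Theorem \ref{complete}.
\end{proof}

\begin{theorem}\label{independent}
There is a computable code $\kappa$ such that $\mathsf{ZFC}$ proves:
\begin{center}
$X_\kappa$ is good if and only if every real is constructible.
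\end{center}
Hence, if $\mathsf{ZFC}$ is consistent, it does not decide whether $X_\kappa$ is good.
\end{theorem}

\begin{proof}
By a theorem of G\"odel, the set $2^\w\cap L$ of constructible reals is $\Sigma^1_2$ (see Chapter 25 in \cite{Jec}). So there is a computable tree $T$ for which $\mathsf{ZFC}$ proves $W_T=2^\w\setminus L$. This set is closed under finite changes, so it is empty or infinite. Let $\kappa$ be the code of $X(\Sch_T)$ given by Lemma \ref{code}. The equivalence follows from Theorem \ref{realization}. Its right-hand side is true in $L$, and false in any extension by a Cohen real.
\end{proof}

\section{Complexity of the class of good countable domains}

A countable poset without three-element chains is an $\w$-algebraic domain, and hence a quasi-Polish space \cite{dB}. Its Scott open sets are its upward closed sets, and all its subsets are Borel. The partial orders on $\w$ of this kind form a closed subset of $2^{\w\times\w}$.

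\begin{theorem}\label{countable}
Among the partial orders on $\w$ without three-element chains, those which are good for the Scott topology form a $\bpi^1_2$-complete set.
\end{theorem}

\begin{proof}
Such a poset is good if and only if, for every sequence $(c_i)_{i\in\w}$ of colorings, there are $i<j$ and an order-preserving map $f$ with $c_i=c_j\circ f$. This condition is $\bpi^1_2$.

For hardness, let $T$ be a tree on $2\times\w$, and let $W'_T=\{x\mid\forall y\ (x,y)\notin[T]\}$. We define a scheme $\Sch'_T$ as in Section 6, with three changes: $H_0$ is replaced by $T$, there are no nodes, and $Y$ is a single point. Then $X(\Sch'_T)$ is a countably infinite poset without three-element chains, with its Scott topology.

As in the proof of Lemma \ref{order}, a witness maps each ray $\rho_i$ onto a ray carrying the same digits, or onto a branch $(x_i,y)$ of $T$. Conversely, any such choice of images, together with the identity on $T$, defines a witness. So Lemma \ref{order} holds for $\Sch'_T$, with $W'_T$ in place of $W_T$. By Theorem \ref{transfer}, $X(\Sch'_T)$ is good if and only if $W'_T$ is finite.

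Let $Q\subseteq2^\w$ be $\bpi^1_2$. As in the proof of Theorem \ref{complete}, there is a continuous map $\alpha\mapsto T_\alpha$ such that $W'_{T_\alpha}$ is empty for $\alpha\in Q$ and infinite for $\alpha\notin Q$. Each $X(\Sch'_T)$ is an infinite subposet of the fixed countable poset obtained from the full tree. Whether a given point belongs to it depends on finitely many bits of $T$. Listing its points in the order of a fixed enumeration, we obtain an isomorphic partial order on $\w$ which depends continuously on $T$. This completes the reduction.
\end{proof}

\section{Open questions}

Our results do not exclude simple criteria for narrower classes of spaces. The spaces of Section 6 are not domains, and for $\w$-algebraic domains we only know that the complexity of goodness lies between $\bpi^1_2$ and $\bpi^1_3$.

\begin{question}
Is there a computable $\w$-algebraic domain whose goodness is independent of $\mathsf{ZFC}$?
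\end{question}

Schlicht's theorem covers the regular quasi-Polish spaces, since these are Polish. Our construction depends on the specialization order being non-trivial, which leaves the intermediate separation axioms open.

\begin{question}
What is the complexity of goodness among $T_1$ quasi-Polish spaces, and among Hausdorff ones?
\end{question}

Finally, a good Polish space satisfies the semi-linear ordering principle: for any two Borel sets $A$ and $B$, either $A\leq_w B$ or $B\leq_w X\setminus A$ \cite{Sch}. Our arguments say nothing about the complexity of this principle.

\begin{question}
Among quasi-Polish spaces, is the semi-linear ordering principle for Borel sets an absolute property?
\end{question}

\end{document}
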